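# How Far Imaginary-Time Quantum Monte Carlo Data Reach in Real Time: Sharp Limits for Oscillator Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far in real time a Green's function can be predicted from imaginary-time data of accuracy $\varepsilon$. We treat low-temperature spectra made of isolated lines and a continuum. Each line has an exponent $\gamma$, given by a harmonic measure. For a line at $\omega_0$ below a continuum filling $[E,\infty)$, it is $\gamma=(2/\pi)\arccos(\omega_0/E)$. We prove that a positive spectrum that fits the data broadens the line by at most $O(\varepsilon^{\gamma/2})$, and we give a procedure that removes this broadening. The procedure locates the line to $O(\varepsilon^{\gamma})$ and reproduces the real-time function, with vanishing error, for all times $o(\varepsilon^{-\gamma})$. Under a mild condition on the continuum, no method can go beyond times of order $\varepsilon^{-\gamma}$, and error bounds based on positivity alone cannot go beyond $\varepsilon^{-\gamma/2}$. For harmonic chains and the double-well oscillator, $\gamma=1$. For finite double-well chains, every exponent below 1 is attained.

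## I. Introduction

Experiments probe quantum systems in real time, while quantum Monte Carlo simulations are most efficient in imaginary time. The analytic continuation between the two is unstable, so data of finite accuracy determine the dynamics only up to some time, which we call the horizon. To plan a simulation, one needs to know how the horizon grows with the accuracy and which analysis makes it longest.

Bonča and Gubernatis [1] studied this question for chains of harmonic and double-well oscillators. Using the maximum entropy method [2], they recovered 5 to 10 natural periods of the motion. The limit was set by a spurious broadening of the spectral peaks. They noted that longer runs would extend the range, but gave no rate.

Several stronger methods have appeared since. Stochastic continuation can be constrained to contain a sharp peak [3]. Convex optimization gives the tightest bounds that follow from positivity and a given data set [4,5]. Lanczos methods extract energies from the correlation function [6]. They come with residual bounds, and with quadratically smaller bounds when a gap is assumed [7]. These works bound the error for the data at hand, but they do not give its optimal dependence on the noise.

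Rates are known in neighboring problems. Harmonic measure governs the continuation of bounded analytic functions [8]. Brown and Grabovsky [9] found an exponent of the same inverse-trigonometric form as ours for extrapolating a Laplace transform along the *imaginary-time* axis. Stability estimates are also available for finite sums of exponentials [10]. For a line below a continuum, the usual effective-mass analysis gives a frequency error of order $\varepsilon^{1-\omega_0/E}$. To our knowledge, the optimal rate for this case, and the optimal real-time horizon, have not been found before.

In this paper, we find both, up to constant factors. The horizon is $\varepsilon^{-\gamma}$. It is the square of the longest time over which positivity alone can certify a line, and $\gamma$ is strictly larger than the effective-mass exponent.

In Section II, we describe the models and the data, and we define $\gamma$. In Section III, we give the continuation procedure and three estimates needed to analyze it. In Section IV, we prove the upper and lower bounds and apply them to the oscillators. Section V discusses their scope. The work is analytical, and we report no simulations.

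## II. Models

Up to an overall energy scale, the chains of Ref. [1] have the Hamiltonian

$$
H=\sum_{i=1}^N\Big[\frac{p_i^2}{2m}+\frac{\kappa}{2}(x_i-x_{i-1})^2+V(x_i)\Big],
$$

with periodic boundaries and with $V$ zero, harmonic, or equal to $\frac14(x^2-1)^2$. Single oscillators correspond to $N=1$. When $V=0$, we remove the free center-of-mass mode.

Let $X$ be a displacement or a real Fourier component of the displacements. Its ground-state Green's function is

$$
G(\tau)=\langle X(\tau)X(0)\rangle=\int e^{-\omega\tau}\,d\mu(\omega),
$$

where $\mu$ is a finite positive measure whose support is bounded away from zero. The real-time correlation function is $G(it)$, and the retarded function is $2\theta(t)\,\mathrm{Im}\,G(it)$. For any other measure $\nu$, we write $G_\nu$ for its Laplace transform.

We assume that the data $\bar G$ satisfy

$$
\|\bar G-G\|\le\varepsilon,\qquad 
\|f\|=\max\Big\{\sup_{\tau\ge0}|f(\tau)|,\ \|f\|_{L^2(0,\infty)}\Big\}. \tag{1}
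$$

Throughout, $\varepsilon$ is small and $L=\ln(1/\varepsilon)$. The constants $c,C>0$ may depend on $\mu$ but not on $\varepsilon$ or the data.

A low-temperature simulation of a finite chain supplies such data. Let the energies be $0=E_0<E_1\le\cdots$, and let $\mathcal Z$ be the partition function. The thermal Green's function is

$$
G_\beta(\tau)=\mathcal Z^{-1}\sum_{l,n}e^{-(\beta-\tau)E_l-\tau E_n}|X_{ln}|^2 .
$$

The terms with $l=0$ sum to $G(\tau)/\mathcal Z$. For $0\le\tau\le\beta/2$, and also for $\tau=it$, the other terms are bounded by

$$
\sum_{l\ge1}e^{-\beta E_l/2}\langle l|X^2|l\rangle=O(e^{-\beta E_1/2}).
$$

The same bound holds for $\mathcal Z-1$. Suppose $G_\beta$ is measured with error at most $\sigma$, including any Trotter error, on a grid of spacing $\Delta\tau$. Interpolate linearly, and set $\bar G=0$ beyond $\beta/2$. Since $G''(0)$ is finite, (1) holds with

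$$
\varepsilon=O\big[(1+\sqrt\beta)(\sigma+\Delta\tau^2+e^{-\beta E_1/2})\big].
$$

Thus $\beta$ need only grow like $L$, and a prediction of $G(it)$ is then also a prediction of $G_\beta(it)$ at the same times.

We next define the exponent. A *cover* of $\mu$ is a pair of disjoint sets $S,\Lambda\subset(0,\infty)$ whose union contains the support of $\mu$, such that

- $S$ is empty or a finite union of disjoint closed intervals of positive length, the last of which may be unbounded;
- $\Lambda$ is countable and $\sum_{\lambda\in\Lambda}1/\lambda<\infty$.

A *line* is a point $\omega_0\in\Lambda$ with weight $Z=\mu(\{\omega_0\})>0$.

Let $\Pi$ be the half-plane $\mathrm{Re}\,\omega>0$. Let $u$ be the bounded harmonic function on $\Pi\setminus S$ that equals 1 on the imaginary axis and 0 on $S$. The exponent of the line, for this cover, is

$$
\gamma=u(\omega_0)\in(0,1].
$$

If $S$ is empty, then $\gamma=1$. If $S=[E,\infty)$, then $u=(2/\pi)\,\mathrm{Re}\arccos(\omega/E)$, and so

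$$
\gamma=\frac2\pi\arccos\frac{\omega_0}{E}. \tag{2}
$$

## III. Methods

### A. Continuation Procedure

A *fit* is a finite positive measure $\nu$ on $(0,\infty)$ with $\|G_\nu-\bar G\|\le\varepsilon$. Fits exist, because $\mu$ is one. With $r=1/L$, the procedure has four steps.

1. Find any fit $\nu$, for example by maximum entropy or by nonnegative least squares.

2. Call $y$ a peak if $\nu([y-r/4,y+r/4])\ge L^{-1/4}$. Choose a maximal set of peaks $y_a$ that are more than $2r$ apart. Set $W_a=[y_a-r,y_a+r]$ and $\hat Z_a=\nu(W_a)$.

3. For each $a$, consider the numbers $s\in[4r,1]$ for which some fit, restricted to $(y_a-s,y_a+s)$, is a single atom lying in $W_a$. Choose such an $s$ that is at least half their supremum, and let $\hat\omega_a$ be the position of the atom in a corresponding fit. If there is no such $s$, set $\hat\omega_a=y_a$.

4. Predict

$$
\Gamma(t)=
\begin{cases}
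G_\nu(it), & |t|\le\sqrt L,\\[2pt]
\sum_a\hat Z_a\,e^{-i\hat\omega_a t}, & |t|>\sqrt L.
\end{cases}
$$

The only inputs are $\bar G$ and $\varepsilon$. For given $s$ and a given position of the atom, step 3 is a convex feasibility problem. It is related to the sharp-peak constraints of Ref. [3]. A cheaper alternative is to take for $\hat\omega_a$ the centroid of $\nu$ on $W_a$, which will cost one factor of $L$ in the horizon.

### B. Test Functions

By the Paley–Wiener theorem, a function $f$ in the Hardy space $H^2(\Pi)$ is the Laplace transform of a square-integrable function. That function has norm $\|f\|_2$, where $\|f\|_2^2=(2\pi)^{-1}\int|f(iy)|^2dy$. The Cauchy–Schwarz inequality then gives, for every fit,

$$
\Big|\int f\,d(\nu-\mu)\Big|\le2\varepsilon\|f\|_2. \tag{3}
$$

We need a nonnegative $f$ that isolates one line and has a small norm. The construction below adapts the Chebyshev–Widom construction of extremal polynomials [11] to the half-plane. It removes the other lines with a Blaschke product, as is customary for Müntz systems [12].

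**Lemma 1.** *Let $\omega_0$ be a line with exponent $\gamma$. For each small $\varepsilon$ there is a function $P$, analytic in $\Pi$, such that*

*(i) $P\ge0$ on $(0,\infty)$, $P(\omega_0)=1$, and $P=0$ on the rest of $\Lambda$;*

*(ii) $|P|\le C\varepsilon^{\gamma}|1+\omega|^{-3}$ on $S$, and $|P|\le C\varepsilon^{\gamma-1}|1+\omega|^{-3}$ in $\Pi$;*

*(iii) $P>0$ and $|P'/P|\le C_1L$ on a fixed real neighborhood of $\omega_0$.*

*Proof.* Put $K=L/2$. We first construct an analytic function $F$ on $\Pi$, real on $(0,\infty)$, with

$$
|F|\le1\ \text{on }S,\qquad |F|\le Ce^{K}\ \text{in }\Pi,\qquad |F(\omega_0)|\ge ce^{K\gamma}, \tag{4}
$$

and with $|F'/F|\le CK$ near $\omega_0$. If $S$ is empty, take the constant $F=e^K$. If $S=[E,\infty)$, the construction will reduce to $F=\cosh[(2K/\pi)\arccos(\omega/E)]$.

Let $S_1,\dots,S_n$ be the bounded components of $S$, and let $w_i$ be the harmonic measure of $S_i$ in $\mathbb C\setminus S$. For $p>0$, let $h_p$ be the potential-theoretic Green function of $\mathbb C\setminus S$ with pole at $-p$. It is bounded and harmonic on $\Pi\setminus S$, is even in $\mathrm{Im}\,\omega$, and vanishes on $S$. Its flux around $S_i$ is $2\pi w_i(-p)$ [13].

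The vectors $(w_1(-p),\dots,w_n(-p))$, $p>0$, span $\mathbb R^n$. Indeed, suppose a combination $\sum b_iw_i$ vanishes on the negative axis. By symmetry its normal derivative vanishes there too, so it vanishes identically. Its boundary value on $S_i$ is $b_i$, so every $b_i$ is zero.

We can therefore fix $p_1,\dots,p_n$ and choose coefficients $a_l$, bounded uniformly in $K$, so that

$$
v=Ku+\sum_l a_lh_{p_l}
$$

has flux in $2\pi\mathbb Z$ around each $S_i$. Let $\tilde v$ be the harmonic conjugate of $v$ that vanishes at a real point. Then $\Phi=e^{v+i\tilde v}$ is single-valued on $\Pi\setminus S$ and satisfies $\Phi(\bar\omega)=\overline{\Phi(\omega)}$.

By Schwarz reflection, $\Phi$ has continuous boundary values on both sides of the interior of $S$. These values are complex conjugates of modulus one, so they are reciprocals. Hence

$$
F=\tfrac12(\Phi+\Phi^{-1})
$$

is continuous, and thus analytic, across the interior of $S$. It is bounded near the endpoints, so those singularities are removable.

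We have $|F|\le1$ on $S$ and $|F|\le\cosh v$ elsewhere, with equality on the real axis outside $S$. Since $v=Ku+O(1)$, this proves (4). Near $\omega_0$ on the real axis, $|F'/F|\le|v'|\le CK$.

Now let

$$
B(\omega)=\prod_{\lambda\in\Lambda\setminus\{\omega_0\}}\frac{\lambda-\omega}{\lambda+\omega}.
$$

The product converges because $\sum1/\lambda<\infty$. It is bounded by 1 in $\Pi$ and is nonzero at $\omega_0$. The function

$$
P(\omega)=\Big[\frac{F(\omega)B(\omega)}{F(\omega_0)B(\omega_0)}\Big]^2\Big(\frac{1+\omega_0}{1+\omega}\Big)^3
$$

has all the stated properties, since $e^{2K}=1/\varepsilon$. ∎

For $j=0,1,2$, property (ii) gives $\|(\omega-\omega_0)^jP\|_2\le C\varepsilon^{\gamma-1}$. It also shows that $S$ contributes $O(\varepsilon^\gamma)$ to the integral of this function against $\mu$. From (3), every fit satisfies

$$
M_j\equiv\int(\omega-\omega_0)^jP\,d\nu=Z\delta_{j0}+O(\varepsilon^\gamma),\qquad j=0,1,2. \tag{5}
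$$

Away from the lines, a coarser estimate suffices. It is a standard consequence of moment matching [14].

**Lemma 2.** *Suppose $|\varphi|\le1$, and suppose $z\mapsto\varphi(-\ln z)$ has Lipschitz constant $\ell$ on $[0,1]$. Then every fit satisfies*

$$
\Big|\int\varphi\,d(\nu-\mu)\Big|\le C(1+\ell)/L .
$$

*Proof.* Let $n=\lfloor L/4\rfloor$. Jackson's theorem gives a polynomial in $z$ of degree $n$ that approximates the function within $C\ell/n$. The absolute values of the coefficients of the Chebyshev polynomial $T_k(2z-1)$ sum to $|T_k(-3)|\le6^k$. Expanding in these polynomials, we find that the absolute coefficients of the approximant sum to at most $C(1+\ell)6^n\le C(1+\ell)\varepsilon^{-1/2}$. Each power $z^k$ contributes $|G_\nu(k)-G(k)|\le2\varepsilon$. Both measures have bounded mass, and the claim follows. ∎

### C. A Two-Constants Inequality

The lower bounds require that the continuum actually occupy $S$. We assume that $d\mu\ge\rho\,d\omega$ on $S$, for a density $\rho$ that obeys the Szegő-type condition

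$$
\int_S\frac{|\ln\rho(\omega)|}{\mathrm{dist}(\omega,\partial S)^{1/2}\,(1+\omega)^{5/2}}\,d\omega<\infty. \tag{6}
$$

This allows power-law behavior at the band edges and exponential decay at infinity. There is no condition when $S$ is empty.

**Lemma 3.** *Under (6), every $f\in H^2(\Pi)$ satisfies*

$$
|f(\omega_0)|\le C\varepsilon^{-\gamma}\Big(\int_S|f|\rho\,d\omega+\varepsilon\|f\|_2\Big).
$$

*Proof.* For empty $S$, this is the boundedness of point evaluation. Otherwise, we may replace $f$ by $f(\cdot+s)$ and let $s\downarrow0$ at the end. So we may assume that $f$ is bounded and continuous up to the imaginary axis.

Let $h$ be the harmonic measure of $\Pi\setminus S$ at $\omega_0$. Since $\ln|f|$ is subharmonic, $\ln|f(\omega_0)|\le\int\ln|f|\,dh$ [13].

On the imaginary axis, $h$ has mass $\gamma$, and its density is at most the Poisson kernel of $\Pi$. By the Jensen and Cauchy–Schwarz inequalities, this part of the integral is at most $\gamma\ln(C\|f\|_2)$.

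On $S$, $h$ has mass $1-\gamma$ and a density $w$. Removing all other components of $S$ can only increase the density on a given component. For a single bounded interval, it has at worst inverse square-root singularities at the ends. For $[E,\infty)$ it is

$$
\frac2\pi\,\frac{\omega_0\sqrt{E^2-\omega_0^2}}{(\omega^2-\omega_0^2)\sqrt{\omega^2-E^2}} .
$$

Thus $w$ is bounded by a constant times the weight in (6), and $\int_Sw\ln(w/\rho)\,d\omega\le C$. Jensen's inequality gives

$$
\int_Sw\ln|f|=\int_Sw\ln\frac{|f|\rho}{w}+\int_Sw\ln\frac w\rho\le(1-\gamma)\ln\int_S|f|\rho+C .
$$

With $A=\int_S|f|\rho$, we obtain

$$
|f(\omega_0)|\le CA^{1-\gamma}\|f\|_2^\gamma\le C\varepsilon^{-\gamma}(A+\varepsilon\|f\|_2).\qquad ∎
$$

## IV. Results

We begin with the shape of a single peak. A *window* of the line $\omega_0$ is an interval $W$ that contains $[\omega_0-r/2,\omega_0+r/2]$ and is contained in $[\omega_0-2r,\omega_0+2r]$.

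**Theorem 1.** *Let $\omega_0$ be a line with weight $Z$ and exponent $\gamma$. There is a fixed $g\in(0,1]$ such that, for small $\varepsilon$, every fit $\nu$ and every window $W$ satisfy*

$$
|\nu(W)-Z|\le CL\varepsilon^{\gamma/2},\qquad \nu\{r/4\le|\omega-\omega_0|\le g\}\le\varepsilon^{\gamma/2}, \tag{7}
$$

$$
\int_W(\omega-\omega_0)^2d\nu\le C\varepsilon^\gamma,\qquad\Big|\int_W(\omega-\omega_0)\,d\nu\Big|\le CL\varepsilon^\gamma. \tag{8}
$$

*If, in addition, the restriction of $\nu$ to $|\omega-\omega_0|<g/8$ is a single atom at $\hat\omega\in W$, then*

$$
|\hat\omega-\omega_0|\le C\varepsilon^\gamma. \tag{9}
$$

*The constants depend only on the cover, $\omega_0$, $Z$ and $G(0)$.*

*Proof.* Choose $g\le\min\{1,\gamma/(4C_1)\}$ so small that Lemma 1(iii) holds on $[\omega_0-g,\omega_0+g]$ and that this interval contains no other point of the cover. On $W$, that lemma gives $c\le P\le C$ and $|1-P|\le CL|\omega-\omega_0|P$.

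The first bound in (8) now follows from $M_2\le C\varepsilon^\gamma$. Outside $W$ we have $|\omega-\omega_0|\ge r/2$, so

$$
\int_{W^c}P\,d\nu\le4L^2M_2,\qquad\int_{W^c}|\omega-\omega_0|P\,d\nu\le2LM_2 .
$$

Inside $W$,

$$
\int_W|1-P|\,d\nu\le CL\sqrt{M_0M_2},\qquad\int_W|\omega-\omega_0|\,|1-P|\,d\nu\le CLM_2 .
$$

Combining these with (5) for $j=0$ and $j=1$ gives the first bound in (7) and the second in (8).

For $|\omega-\omega_0|\le g$, we have $P\ge e^{-C_1Lg}\ge\varepsilon^{\gamma/4}$. The second mass in (7) is therefore at most $16L^2\varepsilon^{-\gamma/4}M_2\le\varepsilon^{\gamma/2}$.

Finally, suppose the atom is isolated as stated. The rest of $\nu$ contributes at most $8M_2/g$ to $M_1$. Hence

$$
\nu(W)P(\hat\omega)|\hat\omega-\omega_0|\le|M_1|+8M_2/g\le C\varepsilon^\gamma .
$$

Since $\nu(W)\ge Z/2$, this proves (9). ∎

A peak may thus have width of order $\varepsilon^{\gamma/2}$, while its center is known far more accurately. The same linear-versus-quadratic mechanism underlies the gap bounds of Ref. [7]. We now show that it controls the whole Green's function.

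**Theorem 2.** *Let $d\mu=\sum_jZ_j\delta_{\omega_j}+\rho\,d\omega$, with finitely or infinitely many atoms. Suppose each $\omega_j$ is a line with exponent at least $\gamma>0$ for some cover of $\mu$. If $T=o(\varepsilon^{-\gamma})$, then*

$$
\sup_{|t|\le T}|\Gamma(t)-G(it)|\to0\qquad(\varepsilon\to0),
$$

*uniformly over all data obeying (1) and all choices made in the procedure. With centroids in place of step 3, the same holds for $T=o(\varepsilon^{-\gamma}/L)$. If $\rho=0$, it holds for the unprocessed function $G_\nu(it)$ when $T=o(\varepsilon^{-\gamma/2})$.*

*Proof.* Fix $R$. Let $\chi_R$ equal 1 on $[0,R]$, vanish beyond $R+1$, and be linear in between. Lemma 2 gives

$$
\int(1-\chi_R)\,d\nu\le\mu([R,\infty))+o(1).
$$

For $|t|\le\sqrt L$, the function $\chi_Re^{-i\omega t}$ has $\ell\le Ce^R\sqrt L$. A second use of Lemma 2 bounds the error at these times by $2\mu([R,\infty))+o(1)$.

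For $|t|>\sqrt L$, the contribution of $\rho$ to $G(it)$ tends to zero uniformly, by the Riemann–Lebesgue lemma. Fix $J$, and consider a line $\omega_j$ with $j\le J$ and its constant $g$ from Theorem 1.

By (7), $\omega_j$ is a peak, and there is no peak $y$ with $r/2<|y-\omega_j|\le g/2$. By maximality, exactly one $y_a$ lies within $g/2$ of $\omega_j$, and it lies within $r/2$. So $W_a$ is a window of $\omega_j$, and $\hat Z_a\to Z_j$.

In step 3, the true spectrum is a fit that allows $s=g/2$. The chosen $s$ is therefore at least $g/4$, and (9) gives $|\hat\omega_a-\omega_j|\le C\varepsilon^\gamma$. Consequently,

$$
|\hat Z_ae^{-i\hat\omega_at}-Z_je^{-i\omega_jt}|\le C\big(L\varepsilon^{\gamma/2}+|t|\varepsilon^\gamma\big),
$$

which tends to zero for $|t|\le T$. For the centroid, (8) gives the same bound with an extra factor $L$ in the last term.

It remains to bound the weight of the other intervals $W_a$, some of which may be artifacts of the fit. Let $U$ be their union. There are at most $CL^{1/4}$ of them, and they stay a fixed distance from the first $J$ lines. The function

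$$
\varphi(\omega)=\chi_R(\omega)\max\{0,\,1-\sqrt L\,\mathrm{dist}(\omega,U)\}
$$

has $\ell\le Ce^R\sqrt L$, and its support has length $O(L^{-1/4})$. Since $\rho$ is integrable, $\int\varphi\rho\,d\omega\to0$. Lemma 2 then gives

$$
\nu(U)\le\int\varphi\,d\nu+\int(1-\chi_R)\,d\nu\le\sum_{j>J}Z_j+\mu([R,\infty))+o(1).
$$

The total error is thus at most $2\sum_{j>J}Z_j+2\mu([R,\infty))+o(1)$. We let $\varepsilon\to0$, and then $J,R\to\infty$.

For the last claim, (7) and (8) give

$$
\Big|\int_We^{-i\omega t}d\nu-Z_je^{-i\omega_jt}\Big|\le C(L+|t|)\,\varepsilon^{\gamma/2}
$$

on a window of $\omega_j$. Since $|G_\nu(0)-G(0)|\le2\varepsilon$ and $\rho=0$, the mass of $\nu$ outside the first $J$ windows tends to $\sum_{j>J}Z_j$. We again let $J\to\infty$. ∎

Neither power of $\varepsilon$ can be improved. We show this for each individual spectrum, using the duality method of optimal recovery [15]. Let $\mathcal W_q$ be the real Sobolev space on $(0,\infty)$ with squared norm $\sum_{j=0}^q\|\psi^{(j)}\|_{L^2}^2$. For $q\ge1$, its norm dominates the norm in (1).

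**Theorem 3.** *Let $\omega_0$ be a line with weight $Z$ and exponent $\gamma$, and assume (6). Fix $q\ge1$ and $\eta\in(0,1)$ with $\eta\int_S\rho\le Z/8$. There is $c>0$ such that, for small $\varepsilon$, there are positive measures $\mu_1,\mu_2$ whose Green's functions lie within $\varepsilon$ of $G$ in $\mathcal W_q$. Each is obtained from $\mu$ by changing the density on $S$ by at most $\eta\rho$ and by altering the line as follows.*

*(a) In $\mu_1$, the line is moved to $\omega_0+d_1$, where $d_1=c\varepsilon^\gamma$, and its weight is adjusted. At $t=\pi/d_1$,*

$$
|G_{\mu_1}(it)-G(it)|\ge3Z/2 .
$$

*(b) In $\mu_2$, the line is split into two lines at $\omega_0\pm d_2$, where $d_2=c\varepsilon^{\gamma/2}$, with weights tending to $Z/2$. At $t=\pi/(2d_2)$,*

$$
|G_{\mu_2}(it)-G(it)|\ge3Z/4 .
$$

*Proof.* Write $e_\omega(\tau)=e^{-\omega\tau}$. Let $\Xi$ be the set of new positions, so that it has $n=1$ point in case (a) and $n=2$ points in case (b). Consider the convex subset of $\mathcal W_q$

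$$
\mathcal K=\Big\{\sum_{\xi\in\Xi}Z_\xi e_\xi+\int_Se_\omega\frac{b(\omega)\rho(\omega)}{(1+\omega)^q}\,d\omega\ :\ Z_\xi\in\mathbb R,\ |b|\le\eta\Big\}.
$$

We claim that its distance from $Ze_{\omega_0}$ is less than $\varepsilon$.

For $\psi$ in the unit ball of $\mathcal W_q$, define

$$
f(\omega)=\frac{\langle\psi,e_\omega\rangle}{(1+\omega)^q}=\sum_{j=0}^q\frac{(-\omega)^j}{(1+\omega)^q}\int_0^\infty\psi^{(j)}(\tau)e^{-\omega\tau}d\tau .
$$

Then $f\in H^2(\Pi)$ and $\|f\|_2\le\sqrt{q+1}$. By the separation theorem, the distance in question equals

$$
\sup\Big[Z(1+\omega_0)^qf(\omega_0)-\eta\int_S|f|\rho\,d\omega\Big],
$$

where the supremum runs over those $\psi$ for which $f$ vanishes on $\Xi$.

For such $f$, write $f=\tilde f\prod_{\xi\in\Xi}(\omega-\xi)/(\omega+\xi)$. Then $\|\tilde f\|_2=\|f\|_2$ and $|f(\omega_0)|\le Cd_n^{\,n}|\tilde f(\omega_0)|$. Also $|\tilde f|\le C|f|$ on $S$, because $\Xi$ stays away from $S$. Since $d_n^{\,n}=c^n\varepsilon^\gamma$, Lemma 3 gives

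$$
Z(1+\omega_0)^q|f(\omega_0)|\le Cc^n\Big(\int_S|f|\rho\,d\omega+\varepsilon\Big).
$$

Choosing $c$ with $Cc^n\le\eta/2$ proves the claim.

Pick an element of $\mathcal K$ within $\varepsilon$ of $Ze_{\omega_0}$. Replacing the line by the corresponding atoms and density defines $\mu_n$. The change of density preserves positivity and has total variation at most $Z/8$. It remains to check the new weights.

In case (a), evaluation at $\tau=0$ shows that the new weight differs from $Z$ by at most $Z/8+\varepsilon$, so it is positive. At $t=\pi/d_1$ the old and new lines have opposite phases. The Green's functions then differ by at least $2Z-Z/4-\varepsilon\ge3Z/2$.

In case (b), call the new weights $Z_\pm$. Test $\mu_2-\mu$ against $P$ and $(\omega-\omega_0)P$, as in the derivation of (5). This does not use positivity, and it gives

$$
Z_+P(\omega_0+d_2)+Z_-P(\omega_0-d_2)=Z+O(\varepsilon^\gamma),
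$$

$$
Z_+P(\omega_0+d_2)-Z_-P(\omega_0-d_2)=O(\varepsilon^\gamma/d_2).
$$

Since $P(\omega_0\pm d_2)=1+O(Ld_2)$, both weights tend to $Z/2$. At $t=\pi/(2d_2)$ the two new lines cancel up to $o(1)$. The difference is then at least $Z-Z/8-o(1)\ge3Z/4$. ∎

The data $\bar G=G$ are admissible for all three spectra. By (a), every method errs by at least $3Z/4$, for $\mu$ or for $\mu_1$, at a time of order $\varepsilon^{-\gamma}$. Both spectra have a sharp isolated line, so knowing this in advance does not help. Since $q$ is arbitrary, neither do finitely many frequency sum rules known to accuracy $\varepsilon$.

By (b), some fits really are broadened by $\varepsilon^{\gamma/2}$. Any bound valid for all fits, which is the type of bound computed in Refs. [4,5], has width of order $Z$ at a time of order $\varepsilon^{-\gamma/2}$. Both conclusions also hold for the retarded function, after shifting $t$ by at most one period.

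The convergence in Theorem 2 is for each fixed spectrum. It cannot be uniform in $\rho$, because the data do not certify that the continuum's contribution has decayed.

**Proposition 4.** *Suppose $d\mu\ge\rho_0\,d\omega$ on an interval $I$ of length $2a$, with $\rho_0>0$. For small $\varepsilon$ and every $t\ge CL$, there is a positive $\mu'$ with $\|G_{\mu'}-G\|\le\varepsilon$ and $|G_{\mu'}(it)-G(it)|\ge\rho_0a/3$.*

*Proof.* Let $n=\lceil L\rceil$. Convolve the indicator of the middle half of $I$ with $n$ centered, normalized boxes of width $a/n$. The result $\chi$ is supported in $I$, takes values in $[0,1]$, has integral $a$, and satisfies $\|\chi^{(n)}\|_{L^1}\le a(2n/a)^n$. For $t\ge2e^2n/a$, integrating by parts $n$ times gives

$$
\Big|\int\chi\,e^{-\omega(\tau+it)}d\omega\Big|\le a\varepsilon^2e^{-\tau\min I}.
$$

Hence $d\mu'=d\mu+\rho_0\chi\cos(\omega t)\,d\omega$ is positive and reproduces $G$ within $\varepsilon$. It changes $G(it)$ by $\frac12\rho_0\big(a+\int\chi e^{-2i\omega t}d\omega\big)=\frac12\rho_0a+O(\varepsilon^2)$. ∎

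We now turn to the oscillators.

*Harmonic oscillators and chains.* Each mode with $\omega_k>0$ has one line. We take $S$ empty, so $\gamma=1$ and the horizon is of order $1/\varepsilon$. This case is elementary.

*The double-well oscillator.* Here there are infinitely many lines. For every $a>0$,

$$
\tfrac14(x^2-1)^2-ax^2+a+a^2=\big[\tfrac12(x^2-1)-a\big]^2\ge0 .
$$

By the min-max principle, the $n$th eigenvalue of $H$ is at least $\sqrt{2a/m}\,(n+\frac12)-a-a^2$. Taking $a$ to be a small multiple of $n^{2/3}$ shows that the excitation energies grow at least like $n^{4/3}$. Their reciprocals are summable, so we may again take $S$ empty.

The entire Green's function, including the tunneling oscillation and all higher transitions, is therefore recovered for $t=o(1/\varepsilon)$. By Theorem 3, this is optimal. In terms of the order of the horizon, the anharmonicity costs nothing.

*Finite double-well chains.* For any $N$ and any couplings, the spectrum is discrete. Choose a large $E$ that is not an excitation energy, put $S=[E,\infty)$, and let $\Lambda$ contain the levels below $E$. By (2), the exponent of any given line tends to 1 as $E\to\infty$. Theorem 2 thus holds for every $\gamma<1$. No larger exponent than 1 is possible, since moving a line by $c\varepsilon$ changes $G$ by $O(\varepsilon)$.

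*The infinite double-well chain.* In the symmetric phase [16], one expects the ground-state spectrum at wavenumber $k$ to consist of a phonon line at $\omega_k$ and absolutely continuous bands above a threshold $E_k>\omega_k$. We assume this structure and do not prove it. Theorem 2 then holds with

$$
\gamma_k=\frac2\pi\arccos\frac{\omega_k}{E_k}.
$$

This is optimal if the bands fill $[E_k,\infty)$ and obey (6). If there are finitely many gaps between them, and (6) holds on the bands, the optimal exponent is the larger number $u(\omega_k)$ computed for the actual bands.

For comparison, the effective mass at time $\tau$ has bias of order $e^{-(E_k-\omega_k)\tau}$ and noise of order $\varepsilon e^{\omega_k\tau}$. Balancing the two gives the exponent $1-\omega_k/E_k$. The strict concavity of $\arccos$ on $[0,1]$ shows that $\gamma_k$ is always larger. For a three-phonon threshold $E_k=3\omega_k$, the two exponents are $0.784$ and $0.667$.

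## V. Concluding Remarks

We have replaced the empirical range of 5 to 10 periods found in Ref. [1] by a law with matching upper and lower bounds. When statistical error dominates, $M$ independent measurements give $\varepsilon\sim M^{-1/2}$, up to logarithms. The horizon then grows like $M^{\gamma/2}$, whereas an unprocessed positive fit guarantees the line only up to $M^{\gamma/4}$. For the double well, doubling the horizon takes about 4 times as many measurements instead of 16. Most of this gain comes from replacing each peak of an existing fit by a delta function at its centroid.

Two further consequences follow by translating the spectrum. First, suppose the errors decay like $e^{-a\tau}$, with $a$ below the support of $\mu$, as in the Parisi–Lepage problem of lattice field theory [17]. Multiplying the data by $e^{a\tau}$ reduces this case to ours. The optimal error of a mass $\omega_0$ below a continuum on $[E,\infty)$ obeying (6) is then of order $\varepsilon^\gamma$, with

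$$
\gamma=\frac2\pi\arccos\frac{\omega_0-a}{E-a}.
$$

In this error model, the effective mass is not optimal, and no Lanczos or Prony analysis [6] can improve on this rate.

Second, a long imaginary-time interval is necessary. Suppose $S\supset[E,\infty)$, condition (6) holds, and the data are confined to $\tau\le\beta$ with $\beta=o(L)$. Shift the spectrum up by $R$, apply Theorem 3 with accuracy $\varepsilon e^{-R\beta}$, and shift back. The horizon is at most $\varepsilon^{-\gamma_R-o(1)}$, where $\gamma_R\le(2/\pi)\arccos[(\omega_0+R)/(E+R)]$. As $R$ is arbitrary, no power law survives.

The results have limits. They are asymptotic, and we have not optimized the constants, so they do not say how many periods could be gained from the particular runs of Ref. [1]. They require isolated lines, which excludes an infinite chain at its critical point and peaks with a true thermal width. The lower bounds concern a single two-point function with errors of the form (1). Matrices of correlation functions carry more information, and their optimal horizon remains to be found.
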